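# Tiny Types: Decidable Equality without Normal Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** An object is *tiny* if exponentiation by it has a right adjoint. Riley has extended Martin-Löf type theory with a tiny type, presenting the right adjoint as a Fitch-style modality. In this paper we decide whether this theory normalises and whether its equality is decidable. For normalisation the answer is no: substituting a short normal form into itself yields a term that has none. For equality the answer is yes. We interpret the modality as a dependent right adjoint in a glued model, which assigns to every term a possibly infinite Böhm tree, and we show that terms with the same tree are equal. We also obtain canonicity and injectivity of the type formers.

## 1. Introduction

An object $\mathbb T$ of a cartesian closed category is *tiny* if $(-)^{\mathbb T}$ has a right adjoint $\surd$ (Yetter 1987). Examples include the infinitesimal objects of synthetic differential geometry and the interval of cubical sets, where $\surd$ is used to construct univalent universes (Licata et al. 2018; Awodey et al. 2024). The functor $\surd$ is not stable under reindexing, so it cannot be added to type theory as an ordinary type former.

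Birkedal et al. (2020) showed how to accommodate such operations. A *dependent right adjoint* acts on types, and is adjoint to an operation on contexts, the *lock*. They note that $\surd$ is an example, but their calculus does not relate the lock to a type $\mathbb T$. Riley (2024) supplies this relation by making the lock right adjoint to context extension by $\mathbb T$. A variable $x$ declared before a lock then behaves after it like a function on $\mathbb T$. It is used in the form $x\{r\}$, where the *key* $r$ is a term of type $\mathbb T$.

Riley's theory is meant for use in a proof assistant, and he sketches a normalisation algorithm. To our knowledge it has remained open whether the theory normalises, whether its equality is decidable, and whether it satisfies canonicity. We answer all three questions.

**Theorem 1.** In Martin-Löf type theory with a tiny type (Definition 2):

1. there is a term with no $\beta$-normal $\eta$-long form;
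2. equality of types, equality of terms and type checking are decidable;
3. the type formers are injective and disjoint, and every closed term of type $\mathbb N$ equals a numeral.

For the first claim, take variables $g:\surd(\mathbb T\to\mathbb T)\to\mathbb T$ and $y:\mathbb T$, and consider the normal form
$$g\,(\mathsf{shut}\,\lambda z.\,y\{y\{z\}\}). \tag{1}$$
Substituting a term for $y$ requires us to give keys to the variables of that term. A key that passes under $\mathsf{shut}$ must itself be given keys. If the substituted term is (1) again, this process never stops.

For the other claims we normalise only as far as the subterms of type $\mathbb T$, and iterate to obtain a Böhm tree. Inequality of trees is semidecidable, as is equality of terms. It therefore suffices to show that terms with the same tree are equal. This is the main difficulty, because a derivation of equality is finite and the trees are not.

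**Outline.** Section 2 defines the theory, and Section 3 develops its syntax. The glued model is constructed in Section 4. Section 5 treats the example above, and Section 6 proves decidability. Related and future work are discussed in Section 7. Our metatheory is set theory with Grothendieck universes $\mathcal U_0\in\mathcal U_1\in\cdots$.

## 2. Categorical Semantics of a Tiny Type

We use categories with families (Dybjer 1996), writing $A[\sigma]$ for reindexing, $\Gamma.A$ for comprehension, $\mathsf p$ for the projection, $\mathsf q$ for the generic term and $(\sigma,a)$ for pairing. In a *category with universes* (Birkedal et al. 2020, Section 6) each type has a level $k\in\mathbb N$. There is a closed type $\mathsf U_k$ of level $k+1$, and mutually inverse natural operations $\mathsf{El}$ and $\ulcorner-\urcorner$ between terms of $\mathsf U_k$ and types of level $k$.

**Definition 2 (category with a tiny type).** This is a category with universes equipped with the following structure.

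1. It has $\Pi$- and $\Sigma$-types with $\beta$ and $\eta$, intensional identity types, and a type $\mathbb N$ of level $0$. The last two eliminate into every level.
2. It has a closed type $\mathbb T$ of level $0$. We write $\mathsf S$ for the functor $\Gamma\mapsto\Gamma.\mathbb T$.
3. The functor $\mathsf S$ has a right adjoint $\mathsf L$, with unit $\eta:\Gamma\to\mathsf{LS}\Gamma$ and counit $\varepsilon:\mathsf{SL}\Gamma\to\Gamma$.
4. The functor $\mathsf L$ has a dependent right adjoint. That is, each type $A$ over $\mathsf L\Gamma$ gives a type $\surd A$ of the same level over $\Gamma$, with $(\surd A)[\sigma]=\surd(A[\mathsf L\sigma])$. There is a bijection $\mathsf{shut}$ from terms of $A$ to terms of $\surd A$, with inverse $\mathsf{open}$, such that $(\mathsf{shut}\,a)[\sigma]=\mathsf{shut}(a[\mathsf L\sigma])$.

This is a generalised algebraic theory (Cartmell 1986), and by *type theory with a tiny type* we mean its initial model $\mathcal S$. Thus "equal" means judgementally equal. Lists of types and locks form a model over $\mathcal S$, so by initiality every context is built uniquely from the empty one by comprehension and $\mathsf L$.

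Riley's eliminator binds a variable of type $\mathbb T$. It sends a term $b$ of $\surd A$ over $\mathsf S\Gamma$ to
$$\mathsf{unshut}\,b=(\mathsf{open}\,b)[\eta],$$
a term of $A[\eta]$ over $\Gamma$. It satisfies $(\mathsf{unshut}\,b)[\sigma]=\mathsf{unshut}(b[\mathsf S\sigma])$, and conversely $\mathsf{open}\,b=\mathsf{unshut}(b[\varepsilon])$.

## 3. Syntax of Type Theory with a Tiny Type

A *world* is a list whose entries are *term variables* $x:A$, *key variables* $i$, and locks. It denotes a context, written the same way, in which these entries stand for comprehension by $A$, for $\mathsf S$, and for $\mathsf L$. A key variable denotes the same extension as a term variable of type $\mathbb T$, but the two will be substituted for differently. The *arity* of a variable is the number of locks to its right.

Let $\Delta=\Theta,\Omega$ be a world and $\delta:\Phi\to\Delta$ a substitution. Let $\vec r$ be terms of type $\mathbb T$ over $\Phi$, one for each lock of $\Omega$. Define $\delta\cdot\vec r:\Phi\to\Theta$ by removing the entries of $\Omega$ from right to left. At a variable replace $\delta$ by $\mathsf p\delta$, and at a lock with key $r$ replace it by $\varepsilon\circ(\delta,r)$. Then
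$$(\delta\cdot\vec r)\,\delta'=(\delta\delta')\cdot\vec r[\delta'].$$
We write $\varepsilon_{\vec r}=\mathsf{id}\cdot\vec r$. If $\Theta$ ends with the variable $v$, we put
$$v(\delta;\vec r)=\mathsf q[\delta\cdot\vec r],\qquad v\{\vec r\}=v(\mathsf{id};\vec r).$$

**Definition 3 (forms).** *Neutrals* $e$, *term forms* $n$ and *type forms* $N$ over a world are the well-typed derivations of the grammar
$$
\begin{aligned}
e&::=x\{\vec r\}\mid e\,n\mid\mathsf{fst}\,e\mid\mathsf{snd}\,e\mid\mathsf{rec}(N,n,n,e)\mid\mathsf J(N,n,e)\mid\mathsf{unshut}\,e\\
n&::=\lambda x.n\mid(n,n)\mid\mathsf 0\mid\mathsf{suc}\,n\mid\mathsf{refl}\mid\ulcorner N\urcorner\mid\mathsf{shut}\,n\mid e\mid\lfloor r\rfloor\\
N&::=\Pi NN\mid\Sigma NN\mid\mathbb N\mid\mathsf{Id}\,N\,n\,n\mid\mathsf U_k\mid\mathbb T\mid\surd N\mid\mathsf{El}\,e .
\end{aligned}
$$
A form records all the types in its derivation, and has an evident *value* $|-|$ in $\mathcal S$. We make the following conventions.

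- The constructor $\mathsf{unshut}$ binds a key variable, $\mathsf{shut}$ and $\surd$ bind a lock, and all other binders bind term variables.
- A neutral is a term form only at $\mathbb N$, at identity types, and at types $\mathsf{El}|e'|$. In the last case $e'$ is part of the form.
- The $r$ in an *atom* $x\{\vec r\}$ and in $\lfloor r\rfloor$ are arbitrary terms of type $\mathbb T$. We call them the *leaves* of the form. The value of $\lfloor r\rfloor$ is $r$.

A *head form* is a neutral of type $\mathbb T$, or an atom $i\{\vec r\}$ with $i$ a key variable.

### 3.1. Renamings

A *formal atom* of a world $\Gamma$ over a context $\Phi$ is a pair $(x,\vec r)$, where $x$ is a term variable of $\Gamma$ and $\vec r$ is a list of keys over $\Phi$ whose length is the arity of $x$.

**Definition 4.** A *renaming* $\rho:\Delta\to\Gamma$ between worlds is a substitution, also written $\rho$, together with a function $h_\delta$ for each $\delta:\Phi\to\Delta$. This function sends formal atoms of $\Gamma$ over $\Phi$ to formal atoms of $\Delta$ over $\Phi$, naturally in $\Phi$. If $h_\delta(x,\vec r)=(y,\vec s)$, we require $y(\delta;\vec s)=x(\rho\delta;\vec r)$, with equal types.

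Write $\mathsf S^n\Delta=\Delta,z_n,\dots,z_1$. The *component* of $\rho$ at a variable of arity $n$ is $h_{\mathsf p^n}(x,\vec z)$ for a term variable $x$, and $i(\rho\mathsf p^n;\vec z)$ for a key variable $i$. By the Yoneda lemma, giving $h$ amounts to giving its components.

**Lemma 5.** Renamings form a category, and there are bijections, natural in $\Delta$ and lying over those of $\mathcal S$, between

1. renamings $\Delta\to(\Gamma,x:A)$ and pairs of a renaming $\rho:\Delta\to\Gamma$ and a neutral atom of type $A[\rho]$;
2. renamings $\Delta\to\mathsf S\Gamma$ and pairs of a renaming $\Delta\to\Gamma$ and a term of type $\mathbb T$;
3. renamings $\Delta\to\mathsf L\Gamma$ and renamings $\mathsf S\Delta\to\Gamma$.

These bijections preserve the components at the variables of $\Gamma$.

*Proof.* The composite of $(\rho,h)$ and $(\rho',h')$ is $\rho\rho'$ with the functions $h'_\delta\circ h_{\rho'\delta}$. This is associative and unital. The first two bijections split off the last component. For the third, transpose the substitution and put $\hat h_\delta(x,(\vec r,r))=h_{(\delta,r)}(x,\vec r)$. Naturality follows from the formula for composites. ∎

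A renaming can therefore be lifted functorially along any further entry. Along a lock we have
$$h^{\mathsf L\rho}_\delta(x,(\vec r,r))=(y,(\vec s,r)),\qquad\text{where }(y,\vec s)=h^\rho_{\delta\cdot r}(x,\vec r). \tag{2}$$
Renamings act on forms by structural recursion. We lift under binders, send $\lfloor r\rfloor$ to $\lfloor r[\rho]\rfloor$, and send $x\{\vec r\}$ to the atom $h_{\mathsf{id}}(x,\vec r[\rho])$. This action is functorial and commutes with taking values. The substitution $\varepsilon_{\vec w}$ is a renaming, with $h_\delta(x,\vec r)=(x,(\vec r,\vec w[\delta]))$.

### 3.2. Finitary terms

The following notion will take the place of having a normal form.

**Definition 6.** The *finitary* terms of type $\mathbb T$ are generated, over all worlds, by two rules.

- **(Head)** The value of a head form with finitary leaves is finitary.
- **(Key)** If $s$ over $\Theta$ and $\vec w$ over $\Theta,\Omega$ are finitary, then so is $s[\varepsilon_{\vec w}]$.

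A form or formal atom is finitary if its leaves or keys are. A renaming $\rho:\Delta\to\Gamma$ is *good* if all $h_\delta(x,\vec r)$ and $i(\rho\delta;\vec r)$ are finitary whenever $\delta=\varepsilon_{\vec w}:(\Delta,\Omega)\to\Delta$ and $\vec w,\vec r$ are finitary.

**Lemma 7.**

1. Lifts of good renamings are good.
2. Good renamings preserve finitary terms and finitary forms.
3. A renaming is good if and only if its components are finitary.
4. Good renamings form a subcategory.

*Proof.* (1) For a lock, use (2) and $\varepsilon_{\vec w}\cdot r=\varepsilon_{r,\vec w}$. For a variable, $\mathsf p\,\varepsilon_{\vec w}$ is again of the form $\varepsilon_{\vec w}$, which handles the old variables. A new term variable has no keys, and a new key variable gives $i\{\vec w\}$.

(2) We use induction on Definition 6, for all good $\rho$ at once. For (Head), the images of the leaves under the appropriate lifts of $\rho$ are finitary, by (1) and induction. Goodness of these lifts, with $\Omega$ empty, then shows that the image of each atom is finitary. The same argument applies to arbitrary forms.

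For (Key), the terms $\vec w[\rho]$ are finitary by induction. By (Key), so are the $\vec w[\rho\delta]$ for every $\delta$ as in Definition 6. At $\delta$, the renaming $\varepsilon_{\vec w}\rho$ appends these keys and then applies $\rho$. It is therefore good, and $s[\varepsilon_{\vec w}\rho]$ is finitary by induction.

(3) The components are the case $\Omega=z_n,\dots,z_1$ of Definition 6. Conversely, let $\delta$ and $\vec r$ be as in that definition. The renaming $(\delta,\vec r):(\Delta,\Omega)\to\mathsf S^n\Delta$ is good, directly by (Head) and (Key). The terms required to be finitary are the images under it of the terms in the components, so (2) applies.

(4) Identities are good. The components of $\rho\rho'$ are those of $\rho$, renamed along $\mathsf S^n\rho'$. Now use (1)–(3). ∎

### 3.3. The category of worlds

Let $D(\Delta)$ be the set of finite expressions
$$d::=i\{d_1,\dots,d_n\}\mid e,$$
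where $i$ is a key variable of arity $n$ and $e$ is a finitary neutral of type $\mathbb T$. The value $|d|$ is a finitary term.

A morphism $\rho:\Delta\to\Gamma$ of $\mathcal W$ is a good renaming together with, for each key variable $i$ of $\Gamma$ of arity $n$, an element $\rho_i\in D(\mathsf S^n\Delta)$ whose value is the component at $i$.

**Lemma 8.** $\mathcal W$ is a category over the category of renamings, and $D$ is a presheaf on it. The bijections of Lemma 5 hold in $\mathcal W$, with finitary atoms in (1) and elements of $D(\Delta)$ in (2). In particular $D$ is representable, $\mathsf S$ is the product with its representing object, and $\mathsf S\dashv\mathsf L$ on $\mathcal W$.

*Proof.* This is second-order substitution, with the key variables as metavariables (Fiore and Mahmoud 2010). For $f\in D(\mathsf S^n\Delta)$ and $\vec d\in D(\mathsf S^m\Delta)^n$, define $f[\vec d/\vec z]$ by replacing each $z_j$ by $d_j$ outside the neutrals, and renaming each neutral along $(\mathsf p^m,|\vec d|)$. This first-order substitution is associative and unital, and it includes the weakening needed to define $\mathsf S\rho$.

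Let $\rho$ act on neutrals as a renaming, and put
$$i\{\vec d\}[\rho]=\rho_i[\vec d[\rho]/\vec z],\qquad(\rho\rho')_i=\rho_i[\mathsf S^n\rho'],\qquad\mathsf{id}_i=i\{\vec z\}.$$
Successive structural inductions show that these operations commute with values, and that
$$f[\vec d/\vec z][\mathsf S^m\rho]=f[\mathsf S^n\rho]\bigl[\vec d[\mathsf S^m\rho]/\vec z\bigr],\qquad d[\mathsf{id}]=d,\qquad d[\rho][\rho']=d[\rho\rho'].$$
At a key variable these are the usual computations. At a neutral they are equations between renamings, which hold by Lemma 5. The category laws follow. The bijections preserve components, so by Lemma 7(3) they restrict to good renamings, and they leave the $\rho_i$ unchanged. ∎

## 4. A Glued Model

We follow the gluing construction of Coquand (2019), with $\mathcal W$ in place of the usual category of renamings. In this section all forms are finitary.

**Definition 9.** A *computability structure* $\bar A$ on a type $A$ of level $k$ over a world $\Delta$ consists of a type form ${\Downarrow}\bar A$ with value $A$ and, for each $\rho:\Theta\to\Delta$ in $\mathcal W$:

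1. a set $A^\bullet(\rho,a)\in\mathcal U_k$ of *elements over* $a$, for each term $a$ of $A[\rho]$;
2. a map ${\uparrow}$ from neutrals of type $A[\rho]$ to elements over their values;
3. a map ${\downarrow}$ from elements over $a$ to term forms with value $a$.

The sets carry functorial restriction maps, and ${\uparrow}$ and ${\downarrow}$ are natural.

A context of the glued model is a context $\Gamma$ of $\mathcal S$, a presheaf $\Gamma^\bullet$ on $\mathcal W$, and a map $\Gamma^\bullet\to\mathcal S(-,\Gamma)$. Substitutions are compatible pairs of maps. A type is a type $A$ of $\mathcal S$ with a natural assignment of a computability structure $\bar A(\gamma)$ on $A[\sigma]$ to each $\gamma\in\Gamma^\bullet(\Delta)$ over $\sigma$. A term is a term $a$ with a natural choice of elements $\bar a(\gamma)$ over $a[\sigma]$. Comprehension is given by pairs.

**The standard type formers.** We suppress restrictions, and write ${\uparrow}x$ for the element obtained by extending the world with a term variable.

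- An element of a $\Pi$-type over $f$ is a natural family of functions $\phi$, at all further worlds, sending $\alpha$ over $a$ to an element of $\bar B(\alpha)$ over $f\,a$. The type form is $\Pi({\Downarrow}\bar A)({\Downarrow}\bar B({\uparrow}x))$. We put ${\downarrow}\phi=\lambda x.{\downarrow}\phi({\uparrow}x)$ and $({\uparrow}e)(\alpha)={\uparrow}(e\,{\downarrow}\alpha)$.
- An element of a $\Sigma$-type is a pair of elements over the two projections. The type form is as for $\Pi$, the map ${\downarrow}$ acts componentwise, and ${\uparrow}e=({\uparrow}\mathsf{fst}\,e,{\uparrow}\mathsf{snd}\,e)$.
- An element of $\mathbb N$ over $a$ is a term form with value $a$. An element of $\mathsf{Id}(\bar A,\alpha,\beta)$ over $a$ is either a neutral with value $a$, or the token $\mathsf{refl}$ provided that $\alpha=\beta$ and $a=\mathsf{refl}$. The type forms are $\mathbb N$ and $\mathsf{Id}({\Downarrow}\bar A)({\downarrow}\alpha)({\downarrow}\beta)$, and ${\uparrow},{\downarrow}$ are the inclusions. The eliminators compute on constructors. On a neutral $e$ they apply ${\uparrow}$ to $\mathsf{rec}(\dots,e)$ or $\mathsf J(\dots,e)$, with motive and branches obtained by ${\Downarrow}$ and ${\downarrow}$.
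- An element of $\mathsf U_k$ over $a$ is a computability structure $\bar A$ on $\mathsf{El}\,a$, and ${\downarrow}\bar A=\ulcorner{\Downarrow}\bar A\urcorner$. The structure ${\uparrow}e$ has type form $\mathsf{El}\,e$ and neutrals as its elements.

These constructions commute with restriction, and the $\beta$- and $\eta$-laws hold because they hold for the underlying sets.

**The tiny type.** An element of $\mathbb T$ over $r$ is a $d\in D$ with $|d|=r$. We put ${\uparrow}e=e$ and ${\downarrow}d=\lfloor|d|\rfloor$. Then $(\mathsf S\Gamma)^\bullet\cong\Gamma^\bullet\times D$. By Lemma 8 this functor has the right adjoint
$$(\mathsf L\Gamma)^\bullet=\Gamma^\bullet\circ\mathsf S,$$
which maps to $\mathcal S(-,\mathsf L\Gamma)$ by transposition. The unit is $\gamma\mapsto(\gamma[\mathsf p],i)$ and the counit is $(\theta,d)\mapsto\theta[(\mathsf{id},d)]$. They lie over $\eta$ and $\varepsilon$.

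**The dependent right adjoint.** For a computability structure $\bar A$ at $\mathsf L\Delta$, define $\surd\bar A$ at $\Delta$ by
$$(\surd A)^\bullet(\rho,b)=A^\bullet(\mathsf L\rho,\mathsf{open}\,b),\qquad{\Downarrow}\surd\bar A=\surd{\Downarrow}\bar A,$$
$${\downarrow}\beta=\mathsf{shut}({\downarrow}\beta),\qquad{\uparrow}e={\uparrow}(\mathsf{unshut}(e[\varepsilon])),$$
where the arrows on the right are those of $\bar A$.

An element $\gamma\in\Gamma^\bullet(\Delta)$ gives $\gamma[\varepsilon]\in\Gamma^\bullet(\mathsf{SL}\Delta)=(\mathsf L\Gamma)^\bullet(\mathsf L\Delta)$. We can therefore put
$$(\surd\bar A)(\gamma)=\surd(\bar A(\gamma[\varepsilon])),\qquad(\mathsf{shut}\,\bar a)(\gamma)=\bar a(\gamma[\varepsilon]),\qquad(\mathsf{open}\,\bar b)(\theta)=\bar b(\theta)[\eta].$$
These are natural and stable under substitution because $\eta$ and $\varepsilon$ are natural. The last two are mutually inverse by the triangle identities in $\mathcal W$:
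$$\bar a(\theta[\varepsilon])[\eta]=\bar a(\theta[\varepsilon\circ\mathsf S\eta])=\bar a(\theta),\qquad\bar b(\gamma[\varepsilon])[\eta]=\bar b(\gamma)[\mathsf L\varepsilon\circ\eta]=\bar b(\gamma).$$

We have built a category with a tiny type, with a strict projection to $\mathcal S$. By initiality the projection has a section, which we write with a bar.

**Theorem 10.** Every term of type $\mathbb T$ is finitary, and so every form is finitary. Over any world, each type is the value of a unique type form, and each term is the value of a unique term form. Each term of type $\mathbb T$ is the value of a unique element of $D$, and hence of a unique head form.

*Proof.* Define $\gamma_\Delta\in\Delta^\bullet(\Delta)$ over the identity by
$$\gamma_{\Delta,x:A}=(\gamma_\Delta[\mathsf p],{\uparrow}x),\qquad\gamma_{\mathsf S\Delta}=(\gamma_\Delta[\mathsf p],i),\qquad\gamma_{\mathsf L\Delta}=\gamma_\Delta[\varepsilon],$$
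and abbreviate $\bar t(\gamma_\Delta)$ to $t^*$. Then ${\Downarrow}A^*$ has value $A$, and ${\downarrow}t^*$ has value $t$. For $r$ of type $\mathbb T$, the element $r^*\in D(\Delta)$ has value $r$. This proves existence and the first claim.

For uniqueness we show, by simultaneous induction, that
$${\Downarrow}|N|^*=N,\qquad{\downarrow}|n|^*=n,\qquad|e|^*={\uparrow}e,\qquad|d|^*=d.$$
We start with atoms. Induction on $\Omega$, using the formula for the counit, shows that the interpretation of $\varepsilon_{\vec r}$ sends $\gamma_{\Theta,\Omega}$ to $\gamma_\Theta[\mathsf{id}\cdot\vec r^{\,*}]$, where $\mathsf{id}\cdot\vec r^{\,*}$ is formed in $\mathcal W$. Taking the last component gives $x\{\vec r\}^*={\uparrow}x\{\vec r\}$ and $i\{\vec r\}^*=i\{\vec r^{\,*}\}$.

The interpretation of $\eta$ sends $\gamma_\Delta$ to $\gamma_{\mathsf S\Delta}$. Hence
$$|\mathsf{unshut}\,e|^*=|e|^*[\eta]=\bigl({\uparrow}\mathsf{unshut}(e[\varepsilon])\bigr)[\eta]={\uparrow}\mathsf{unshut}(e[\varepsilon\circ\mathsf S\eta])={\uparrow}\mathsf{unshut}\,e .$$
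The case $\lfloor r\rfloor$ holds because $|r^*|=r$. In each remaining case, unfolding the definitions evaluates every immediate subform at the element $\gamma$ of its own world, and the induction hypothesis applies. ∎

**Corollary 11.** Theorem 1(3) holds.

*Proof.* The form of a compound type is built from the forms of its parts, so uniqueness gives injectivity and disjointness. Every neutral is headed by a free term variable. There are thus no neutrals over the empty world, where a term form of type $\mathbb N$ must be a numeral. ∎

## 5. An Example without a Normal Form

The *Böhm tree* $\mathrm{BT}(t)$ of a term or type is obtained by taking its form, erasing the recorded types, and replacing each leaf by its own Böhm tree. For leaves we use head forms. By Theorem 10 this is well defined. We call the successive forms in a tree its *layers*.

A *$\beta$-normal $\eta$-long form* is a finite derivation in the grammar of Definition 3 in which every leaf is in turn given by a head form. By uniqueness, a term with such a form has a finite Böhm tree.

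Let $\varphi=\lambda y.\,\mathsf{shut}\,\lambda z.\,y\{y\{z\}\}$, a closed term of type $\mathbb T\to\surd(\mathbb T\to\mathbb T)$. The term $g(\varphi\,y)$ has the normal form (1).

**Theorem 12.** The term $g(\varphi(g(\varphi\,y)))$ has an infinite Böhm tree, and so has no $\beta$-normal $\eta$-long form.

*Proof.* Consider expressions
$$E::=v\{\vec E\}\mid g\{\vec E\}(\varphi\,E),$$
where $v$ is a term variable of type $\mathbb T$. Let $E$ be over $\Delta$ and $K$ over $\mathsf L\Delta,z:\mathbb T$. As $\varphi$ is closed, $E[\varepsilon_K]$ equals the expression $E^K$ obtained by appending the key $K$ to every atom of $E$. Naturality of $\varepsilon$ gives
$$\varphi\,E=\mathsf{shut}\,\lambda z.\,E^K,\qquad\text{where }K=E^z .$$
The head form of $v\{\vec E\}$ therefore has leaves $\vec E$, and that of $g\{\vec E\}(\varphi\,E_0)$ has leaves $\vec E$ and $E_0^K$, where $K=E_0^z$.

Call an expression *nested* if it has an occurrence of $\varphi$ inside the argument of another. We claim that a nested expression has a nested leaf. This is clear if one of the $\vec E$ is nested. Otherwise the expression is $g\{\vec E\}(\varphi\,E_0)$, where $E_0$ contains some $\varphi\,E_1$. Then $E_0^K$ contains $\varphi\,E_1^K$. Every expression begins with an atom, so $E_1^K$ contains $K$, and $K=E_0^z$ contains $\varphi$. Thus $E_0^K$ is nested.

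The given term is nested, so its tree has an infinite branch. ∎

## 6. Decidability

### 6.1. Trees

A *scope* is a world with its types forgotten. A *tree* over a scope is a possibly infinite term, not necessarily typable, whose layers are finite erased forms. A *head tree* is one whose first layer is a head form. Variables are named, and we silently add unused variables to a scope or remove them.

**Definition 13 (insertion).** Let $\tau$ be a tree over $\Theta,\Xi$, and let $\vec w$ be head trees over $\Theta,\Omega$, one for each lock of $\Omega$. The tree $\tau\langle\vec w\rangle$ over $\Theta,\Omega,\Xi$ is defined as follows. At an atom with $v$ in $\Theta$, whose keys for the locks of $\Xi$ are $\vec t$, we put
$$v\{\vec k,\vec t\}\langle\vec w\rangle=v\bigl\{\vec k\langle\vec w\rangle,\ \vec w\langle\vec t\langle\vec w\rangle\rangle,\ \vec t\langle\vec w\rangle\bigr\}. \tag{3}$$
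Insertion commutes with all other nodes, and $\Xi$ grows under binders.

By induction on $d$, these equations determine the first $d$ layers of $\tau\langle\vec w\rangle$ from the first $d$ layers of $\tau$ and $\vec w$. So they define a unique operation, and identities about it can be proved by induction on depth.

To *prune* a set of locks of a scope is to delete them, and to delete the corresponding keys from every atom.

**Lemma 14.** Let $\pi$ be over $\Theta',\Xi'$, let $\vec r$ be over $\Theta',\Omega'=\Theta,\Xi$, and let $\vec w$ be over $\Theta,\Omega$.

1. If $\Theta$ is a prefix of $\Theta'$, then $\pi\langle\vec r\rangle\langle\vec w\rangle=\pi\langle\vec w\rangle\langle\vec r\langle\vec w\rangle\rangle$.
2. If $\Theta'$ is a prefix of $\Theta$, and $\vec r=(\vec k,\vec t)$ with $\vec t$ the keys for $\Xi$, then
$$\pi\langle\vec k,\vec t\rangle\langle\vec w\rangle=\pi\bigl\langle\vec k\langle\vec w\rangle,\ \vec w\langle\vec t\langle\vec w\rangle\rangle,\ \vec t\langle\vec w\rangle\bigr\rangle .$$
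3. Pruning $\pi\langle\vec r\rangle$ gives the pruned $\pi$, with the pruned keys of the surviving locks inserted. In particular, pruning all of $\Omega'$ gives back $\pi$.
4. For terms, if $\rho$ is the lift of $\varepsilon_{\vec w}$ along $\Xi$, then $\mathrm{BT}(t[\rho])=\mathrm{BT}(t)\langle\mathrm{BT}(\vec w)\rangle$.

*Proof.* We prove (1) and (2) together by induction on depth. The first layers agree, and so do the leaves inherited from $\pi$, by induction. It remains to compare the new keys of an atom with variable in $\Theta'$. Let $\vec y$ be its keys for $\Xi'$ in $\pi$, and $\vec y\,'$ their images on the right-hand side.

A key for $\Omega'$ is $r\langle\vec y\langle\vec r\rangle\rangle\langle\vec w\rangle$ on the left and $r\langle\vec w\rangle\langle\vec y\,'\rangle$ on the right. These agree by (1) at smaller depth.

A key for $\Omega$, if there is one, is $w\langle\vec u\rangle$ on the left, where $\vec u$ lists the keys of the resulting atom that come after $\Omega$. On the right it is obtained from $w$ by two successive insertions. Statement (2) at smaller depth combines these into the insertion of that same list.

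Statement (3) follows by induction on depth from equation (3). For (4), equation (2) shows that $\rho$ acts on atoms by equation (3), with $w[\varepsilon_{\vec t[\rho]}]$ as the new keys. For key variables the same formula follows from naturality of $\mathsf p$ and $\varepsilon$. Now use Theorem 10 and induction on depth. ∎

Every head tree has a *head atom*, reached through the principal arguments of eliminators. Its variable is free, and only key variables are bound above it. We call its keys the *head keys*. By (3), if $\pi$ is a head tree over $\Theta$ with head keys $\vec k$, then
$$\text{the head keys of }\pi\langle\vec r\rangle\text{ are }\vec k\langle\vec r\rangle,\ \vec r. \tag{4}$$

**Lemma 15.** Let $\pi$ be a head tree over $\Theta,\Omega_1$ and $\tau$ a head tree over $\Theta,\Xi$. Suppose that $\pi\langle\vec r\rangle=\tau\langle\vec w\rangle$ over $\Theta,\Omega_1,\Omega_2,\Xi$. Let $\vec w^\circ$ be the head keys of $\pi$ for $\Omega_1$, and let $\tau'$ be $\tau$ with $\Xi$ pruned. Then $\vec w^\circ$ is over $\Theta,\Omega_1$, the tree $\tau'$ is over $\Theta$, and $\pi=\tau'\langle\vec w^\circ\rangle$.

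*Proof.* Prune $\Omega_2$ and $\Xi$. By Lemma 14(3), $\pi=\tau'\langle\vec w'\rangle$, where $\vec w'$ are the pruned keys of $\vec w$ for $\Omega_1$. Insertion deletes no nodes, so $\tau'$ mentions no variable of $\Xi$. By (4), $\vec w'=\vec w^\circ$. These keys mention no variable bound above the head atom, because $\vec w'$ does not. They occur in $\pi$, so their free variables lie in $\Theta,\Omega_1$. ∎

### 6.2. Codes

Codes are untyped records of derivations in Definition 6.

**Definition 16.** Codes and key codes are defined by mutual induction. A *code* is an erased form whose leaves are key codes. A *key code* over $\Theta,\Omega$ is a formal expression $s@\vec w$, where $s$ is the code of a head form over $\Theta$ and $\vec w$ are key codes over $\Theta,\Omega$, one for each lock of $\Omega$. Here $\Omega$ may be empty.

The tree $T(a)$ of a code or key code is obtained by reading $@$ as insertion. The *rank* of a code is one more than the largest rank of its leaves. The rank of $s@\vec w$ is the largest of the ranks of $s$ and $\vec w$.

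We extend $@$ to key codes by the recursion $(s@\vec w)@\vec r=s@(\vec w@\vec r,\vec r)$. This does not raise the largest rank involved, and $T(a@\vec r)=T(a)\langle T\vec r\rangle$ by Lemma 14(2). By (4), every free variable of a code occurs in its tree.

We shall need to manipulate codes that are not known to be typable in their own scope. For this reason we evaluate them in environments that need not come from substitutions.

An *environment* $\xi$ for a scope, in a context $\Phi$, gives for each variable $v$ an operation $\xi_v(\delta;\vec r)$. This takes $\delta:\Psi\to\Phi$ and keys $\vec r$ for $v$ over $\Psi$, and returns a typed term over $\Psi$, naturally in $\Psi$. A world has the *identity environment* $\xi_v(\delta;\vec r)=v(\delta;\vec r)$. Environments can be reindexed, restricted to a prefix, and lifted along a lock:
$$
\begin{aligned}
(\xi\delta)_v(\delta';\vec r)&=\xi_v(\delta\delta';\vec r),\\
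(\xi\cdot\vec W)_v(\delta;\vec r)&=\xi_v(\delta;\vec r,\vec W[\delta]),\\
(\mathsf L\xi)_v(\delta;\vec r,r)&=\xi_v(\varepsilon\circ(\delta,r);\vec r).
\end{aligned}
$$
To lift along a variable, reindex along $\mathsf p$ and send the new variable to $\mathsf q$. Lifts of identity environments are identity environments.

The partial function $\mathrm{ev}_\xi$ is defined by recursion on codes. Its two characteristic clauses are
$$\mathrm{ev}_\xi(v\{\vec k\})=\xi_v(\mathsf{id};\mathrm{ev}_\xi\vec k),\qquad\mathrm{ev}_\xi(s@\vec w)=\mathrm{ev}_{\xi\cdot\mathrm{ev}_\xi\vec w}(s).$$
The other clauses are those of bidirectional type checking, with the environment lifted under binders. A neutral infers its type, and a term form is checked against a given type. By Corollary 11 that information determines the types of the bound variables and of the subterms. Evaluation fails if a recursive call fails, if a type has the wrong shape, or if a required equation does not hold in $\mathcal S$. Head forms are required to have type $\mathbb T$. We do not need $\mathrm{ev}$ to be computable.

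Write $a\sim b$ if, in every environment and at every given type, $a$ and $b$ are either both undefined or have the same value. This is a congruence.

**Lemma 17.**

1. If $\mathrm{ev}_\xi(a)$ is defined, then $\mathrm{ev}_{\xi\delta}(a)=\mathrm{ev}_\xi(a)[\delta]$.
2. For a key code $a$, $\mathrm{ev}_\xi(a@\vec r)=\mathrm{ev}_{\xi\cdot\mathrm{ev}_\xi\vec r}(a)$ whenever either side is defined.
3. Let $k$ be a head key of $s$ that mentions no variable bound in $s$. If $\mathrm{ev}_\xi(s)$ is defined, then so is $\mathrm{ev}_\xi(k)$.
4. Every term or type $t$ has a code $a$ with $T(a)=\mathrm{BT}(t)$ that evaluates to $t$ in the identity environment.

*Proof.* Statement (1) follows by induction, since every operation of $\mathcal S$ is stable under substitution. Statement (2) follows by induction from $(\xi\cdot\vec R)\cdot\vec W=\xi\cdot(\vec W,\vec R)$.

For (3), evaluating $s$ evaluates $k$ in $\xi\mathsf p^j$, where $\mathsf p^j:\mathsf S^j\Phi\to\Phi$ and $j$ is the number of binders above the head atom. This map has a section, because $\mathrm{ev}_\xi(s)$ is a term of type $\mathbb T$ over $\Phi$. Now apply (1).

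For (4), first give key codes to the finitary terms by induction on Definition 6. For (Head), erase the head form and put key codes at its leaves. For (Key), apply $@$ and use (1), (2) and Lemma 14(4). By Theorem 10 this covers all leaves, and so all terms and types. ∎

### 6.3. Codes with the same tree

Let $C(n)$ be the statement that any two key codes of rank at most $n$ with the same tree are related by $\sim$. The next lemma says that an insertion visible in the tree of a code can be extracted from the code.

Fix key codes $\vec w$ over $\Theta,\Omega$. Call environments $\zeta$ for $\Theta,\Omega,\Xi$ and $\zeta^\circ$ for $\Theta,\Xi$, in the same context, *related* if the following hold.

- They agree on the variables of $\Xi$.
- For all $\delta$ and all keys $\vec V$ for $\Xi$, writing $\zeta'=(\zeta\delta)\cdot\vec V$, the values $\mathrm{ev}_{\zeta'}\vec w$ are defined and
$$\zeta'\cdot\mathrm{ev}_{\zeta'}\vec w=(\zeta^\circ\delta)\cdot\vec V. \tag{5}$$

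Relatedness is preserved by lifting along a variable, and by restricting away a final part of $\Xi$ with the same keys on both sides. It is preserved by lifting along a lock, since $((\mathsf L\zeta)\delta)\cdot(\vec V,r)=(\zeta(\varepsilon\circ(\delta,r)))\cdot\vec V$. If $\Xi$ is empty and $\mathrm{ev}_\zeta\vec w$ is defined, then $\zeta$ is related to $\zeta\cdot\mathrm{ev}_\zeta\vec w$, by Lemma 17(1).

**Lemma 18.** Assume $C(n)$, and let $\vec w$ have rank at most $n$. Let $b$ over $\Theta,\Omega,\Xi$ be a key code of rank at most $n$, or a code of rank at most $n+1$. Suppose that $T(b)=\tau\langle T\vec w\rangle$. Then there is a $b^\circ$ over $\Theta,\Xi$, of no greater rank, such that $T(b^\circ)=\tau$ and
$$\mathrm{ev}_\zeta(b)=\mathrm{ev}_{\zeta^\circ}(b^\circ)$$
for all related $\zeta,\zeta^\circ$, whenever either side is defined.

*Proof.* We use induction on the size of $b$, for all $\Theta,\Omega,\Xi$ and $\vec w$ at once. If the top node of $b$ is a constructor, or an atom with variable in $\Xi$, apply the induction hypothesis to its arguments. It cannot be an atom with variable in $\Omega$. There are four other cases.

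*Case 1: $b=v\{\vec k,\vec u,\vec t\}$ with $v$ in $\Theta$,* where $\vec u$ are the keys for $\Omega$ and $\vec t$ those for $\Xi$. By (3), the trees of $\vec k$ and $\vec t$ are insertions, so induction gives $\vec k^\circ$ and $\vec t^\circ$. Also by (3), $T\vec u=T(\vec w@\vec t)$, so $C(n)$ gives $\vec u\sim\vec w@\vec t$. Put $b^\circ=v\{\vec k^\circ,\vec t^\circ\}$.

If $\vec k$ or $\vec t$ is undefined, so are both sides. Otherwise let $\vec V=\mathrm{ev}_\zeta\vec t$. By Lemma 17(2) and relatedness, $\vec U=\mathrm{ev}_\zeta\vec u$ is defined, and (5) gives $\zeta\cdot(\vec U,\vec V)=\zeta^\circ\cdot\vec V$. Hence the two values agree.

*Case 2: $b=s@(\vec k,\vec u,\vec t)$ with $s$ over a prefix of $\Theta$.* By (4), the trees of $\vec k,\vec u,\vec t$ are head keys of $T(b)$. Applying (3) to the head atom gives the same facts about them as in Case 1. Put $b^\circ=s@(\vec k^\circ,\vec t^\circ)$. Pruning $\Omega$ shows that $T(b^\circ)=\tau$. The values agree as in Case 1.

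*Case 3: $b=s@\vec r$ with $s$ over $\Theta,\Omega,\Xi_1$,* where $\Xi=\Xi_1,\Xi_2$. Pruning $\Xi_2$ shows that $T(s)$ is an insertion of $T\vec w$. So are the trees of $\vec r$, by (4) and (3). Put $b^\circ=s^\circ@\vec r^{\,\circ}$. Pruning $\Omega$ shows that $T(b^\circ)=\tau$. If the keys have the common value $\vec R$, then $\zeta\cdot\vec R$ and $\zeta^\circ\cdot\vec R$ are related, and the induction hypothesis for $s$ applies.

*Case 4: $b=s@\vec r$ with $s$ over $\Theta,\Omega_1$,* where $\Omega=\Omega_1,\Omega_2$. Split $\vec w=(\vec w_1,\vec w_2)$ accordingly, and write $\vec r=(\vec u,\vec t)$ for the keys for $\Omega_2$ and $\Xi$. Let $\vec w^\circ$ be the head keys of $s$ for $\Omega_1$. By Lemma 15 they are key codes over $\Theta,\Omega_1$, and $T(s)$ is an insertion of $T\vec w^\circ$. The induction hypothesis for $s$ and $\vec w^\circ$ gives a code $s^\circ$ over $\Theta$.

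Comparing the head keys of $T(b)$ by (4) and (3), we find that the trees of $\vec t$ are insertions of $T\vec w$. We also find, using $C(n)$, that
$$\vec u\sim\vec w_2@\vec t,\qquad\vec w^\circ@\vec r\sim\vec w_1@\vec t. \tag{6}$$
Put $b^\circ=s^\circ@\vec t^\circ$. Pruning $\Omega$ shows that $T(b^\circ)=\tau$.

If $\vec t$ is undefined, so are both sides. Otherwise let $\vec V=\mathrm{ev}_\zeta\vec t$. By (6) and relatedness, $\vec R=\mathrm{ev}_\zeta\vec r$ and $\vec W=\mathrm{ev}_{\zeta\cdot\vec R}\vec w^\circ$ are defined, and (5) gives $(\zeta\cdot\vec R)\cdot\vec W=\zeta^\circ\cdot\vec V$. So $\zeta\cdot\vec R$ and $\zeta^\circ\cdot\vec V$ are related with respect to $\vec w^\circ$. The induction hypothesis for $s$ now gives
$$\mathrm{ev}_\zeta(b)=\mathrm{ev}_{\zeta\cdot\vec R}(s)=\mathrm{ev}_{\zeta^\circ\cdot\vec V}(s^\circ)=\mathrm{ev}_{\zeta^\circ}(b^\circ).\qquad∎$$

**Proposition 19.** Codes with the same tree are related by $\sim$.

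*Proof.* It suffices to prove $C(n)$ for all $n$. No key code has rank $0$, so assume $C(n)$.

For a head tree $\pi$, let $\mu(\pi)$ be the supremum of the lengths of sequences that start with $\pi$ and in which each later entry is a head key of the one before. No lock lies above a head atom, so induction on $\mu(\pi)$ using (3) gives $\mu(\pi\langle\vec w\rangle)\le\mu(\pi)+\max\mu(\vec w)$ whenever $\Xi$ has no locks. Hence $\mu$ is finite on the trees of key codes.

We prove $C(n+1)$ by induction on $\mu$ of the common tree. Prefixes of a scope are linearly ordered, so we may write the two key codes as
$$a=s@(\vec w_1,\vec w_2),\qquad a'=s'@\vec w_2',$$
with $s$ over $\Theta$ and $s'$ over $\Theta,\Omega_1$, where $\vec w_1$ are the keys for $\Omega_1$. Let $\vec w^\circ$ be the head keys of $s'$ for $\Omega_1$. They are leaves of $s'$, so they have rank at most $n$.

Lemma 15 gives $T(s')=T(s)\langle T\vec w^\circ\rangle$. Lemma 18 then gives a code $s'^\circ$ with the same tree as $s$. The leaves of both have rank at most $n$, so $s'^\circ\sim s$ by $C(n)$.

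By (4), the common tree has head keys $T\vec w_2=T\vec w_2'$ and $T\vec w_1=T(\vec w^\circ@\vec w_2')$. These have smaller $\mu$, and the key codes have rank at most $n+1$. Hence
$$\vec w_2\sim\vec w_2',\qquad\vec w_1\sim\vec w^\circ@\vec w_2'.$$

Now suppose that $a$ or $a'$ is defined in $\xi$. Then $\vec W_2=\mathrm{ev}_\xi\vec w_2=\mathrm{ev}_\xi\vec w_2'$ is defined. Put $\zeta=\xi\cdot\vec W_2$. The common value $\vec W_1=\mathrm{ev}_\xi\vec w_1=\mathrm{ev}_\zeta\vec w^\circ$ is also defined. This is immediate if $a$ is defined, and follows from Lemma 17(3) if $a'$ is. So $\zeta$ is related to $\zeta\cdot\vec W_1$, and
$$\mathrm{ev}_\xi(a')=\mathrm{ev}_\zeta(s')=\mathrm{ev}_{\zeta\cdot\vec W_1}(s'^\circ)=\mathrm{ev}_{\zeta\cdot\vec W_1}(s)=\mathrm{ev}_\xi(a).\qquad∎$$

**Theorem 20.** Over any world, two types, or two terms of the same type, are equal if and only if they have the same Böhm tree. Consequently Theorem 1(2) holds.

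*Proof.* Equal terms have the same tree. Conversely, suppose that the trees agree, and take codes by Lemma 17(4). By Proposition 19 these have the same value in the identity environment.

Equality is semidecidable by enumerating derivations. The same enumeration finds a form whose value is a given term, since one exists by Theorem 10, and that form is unique. Repeating the search at the leaves computes the Böhm tree to any depth. So inequality of trees is semidecidable. We run the two semidecision procedures together, and exactly one of them succeeds.

Finally, an expression of the algebraic syntax is checked by inferring the sorts of its arguments and comparing them with the required sorts. This needs only equality of types and of contexts. Contexts are compared entry by entry. ∎

## 7. Discussion

### 7.1. Related Work

The theory studied here is due to Riley (2024), including its keys and its binding eliminator. We have used its algebraic presentation, in which substitution is a constructor, and have not formally compared this with his named syntax. Theorem 12 explains why some delayed substitution is needed. An operation that pushed every key down to the variables would, if it terminated on (1) substituted into itself, produce a normal form.

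The treatment of $\surd$ as a dependent right adjoint comes from Birkedal et al. (2020), and it is what makes Section 4 work. The glued model never needs $\surd$ to act on contexts. Once the worlds carry the lock, $\surd$ is restriction along it, and its equations are the triangle identities. Licata et al. (2018) instead postulate $\surd$ using a global-sections modality. Nuyts and Devriese (2024) study a more general right adjoint, the transpension type.

Normalisation is known for a Fitch-style dependent type theory (Gratzer, Sterling and Birkedal 2019) and for multimodal type theory (Gratzer 2022). In the latter, variables carry 2-cells of a fixed mode theory. In cubical type theory (Sterling and Angiuli 2021), dimensions form a separate sort. Our keys are terms and may contain $\mathsf{shut}$, which is the source of Theorem 12.

The standard clauses of our glued model follow Coquand (2019), and the uniqueness argument in Theorem 10 follows Altenkirch and Kaposi (2017). Böhm trees come from the untyped $\lambda$-calculus (Barendregt 1984). Carneiro et al. (2026) prove injectivity of type formers without normalisation by domain-theoretic methods. Gratzer and Birkedal (2022) show that judgemental unfolding of guarded fixed points makes equality undecidable. The infinite unfoldings found here behave differently, because by Theorem 20 they determine the term.

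### 7.2. Future work

Our decision procedure is a search, and we have given no complexity bound. Lemma 18 and Proposition 19 suggest a direct algorithm that keeps keys delayed and compares codes.

The applications to cubical models need an interval with endpoints, connections and cofibrations. These are not covered here. In particular, Section 6 uses the fact that every term of type $\mathbb T$ has a head variable, and an equational theory on $\mathbb T$ would require a replacement for it.
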